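\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rems}[subsection]{Remarks}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{{\mathbb{F}_p}}
\newcommand{\Fpbar}{{\overline{\mathbb{F}}_p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{Rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\en}{End}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\crit}{Cr}

\begin{document}
\title[Bounded ranks in Kummer towers]{Cartier operators, isogenies,
\\and Jacobians with bounded ranks
\\over towers of function fields}
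\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05, 11G10; Secondary 11G05, 11G30, 14G17}
\maketitle

\section{Introduction}

\subsection{}
Let $A$ be an abelian variety over a rational function field $k(t)$,
and consider the ranks of the groups $A(k(t^{1/d}))$ as $d$ varies.
When $k=\mathbb C$, Dolce and Tropeano \cite{DT} have recently shown
that the points in this tower are all defined over a single layer.
Before that, boundedness was known for special families, such as those
of \cite{Shioda} and \cite{Fastenberg}.

When $k=\Fpbar$ the ranks are very often unbounded \cite{UlmerR2}, and
it is hard to find any $A$ for which they stay bounded.  Ulmer
\cite{Ulmer} found examples of three kinds.  His Theorem~4.5 treats
certain quadratic twists of constant abelian varieties.  His
Theorem~5.2 treats a non-isotrivial elliptic curve, but only for $d$
composed of primes $\ell>3$ dividing $p-1$.  His Theorem~6.2 gives
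non-isotrivial elliptic curves of rank zero in the whole tower, for
$p\le11$.  Berger \cite{Berger2} later gave elliptic curves of rank zero
in every characteristic, but they are isotrivial.

At the end of \cite{Ulmer}, Ulmer conjectures that for every $p$ there
are elliptic curves, and absolutely simple abelian varieties of every
dimension, over $\Fp(t)$ with bounded ranks in the tower.  In view of
his Theorem~4.5, we read this as a question about non-isotrivial
varieties.  We know of no earlier example of this kind in dimension one
with $p>11$, or in higher dimension for any $p$.

We prove the conjecture for elliptic curves, and we prove it in general
for all but finitely many pairs (characteristic, dimension).

\begin{thm}\label{thm:elliptic}
For every odd prime $p$, the non-isotrivial elliptic curve
$$y^2=(t-1)(x+1)(x-t)(x-t^p)$$
has rank zero over $\Fpbar(t^{1/d})$ for all $d\ge1$.
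\end{thm}

\begin{thm}\label{thm:main}
There is an absolute constant $p_0$ with the following property.  Let
$p$ be a prime and $g\ge1$, and assume one of these conditions:
\begin{enumerate}
\item[(a)] $p>p_0$;
\item[(b)] $g\ge(p-1)/2$;
\item[(c)] $p\ge(2\sqrt N+1)^2$ for every odd prime $N$ dividing $g$.
\end{enumerate}
Then there is a curve of genus $g$ over $\Fp(t)$ whose Jacobian $J$ has
geometric endomorphism ring $\Z$ and has bounded rank over
$\Fpbar(t^{1/d})$ as $d$ runs through all positive integers.  If
$g<(p-1)/2$, the rank is zero for all $d$.

For every $p$ and $g$, with no condition, there is a curve of genus $g$
over $\F_{p^2}(t)$ whose Jacobian has geometric endomorphism ring $\Z$
and bounded rank in the same tower.
\end{thm}

\begin{rems}
\hfill
\begin{enumerate}
\item An abelian variety with geometric endomorphism ring $\Z$ is
  absolutely simple.  It is not geometrically isogenous to one defined
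  over $\Fpbar$, since those have complex multiplication.
\item The theorem falls short of the full conjecture by a finite set of
  pairs $(p,g)$, for which we obtain examples only over $\F_{p^2}(t)$.
  For these pairs $g$ is an odd prime or twice an odd prime.  The
  constant $p_0$ comes from Duke's equidistribution theorem and is not
  effective.  See Subsection~\ref{ss:last}.
\end{enumerate}
\end{rems}

\subsection{}
The main construction is the curve
$z^2=(t-1)x(f(x)-t)(f(x)-t^p)$, where $f$ is a rational function whose
critical values lie in $\P^1(\Fp)$.  We show that in the layers of the
tower the Cartier operator is bijective on the 2-forms of the associated
surface, and that this leaves no room for points of infinite order.
This occupies Sections~\ref{s:rank} and \ref{s:cartier}.  The
endomorphisms are computed in Section~\ref{s:end}, and suitable $f$ are
built from isogenies in Section~\ref{s:exist}.  Section~\ref{s:large}
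treats large $g$ by the method of products of curves, due to Berger
\cite{Berger1} and Ulmer \cite{UlmerDPCT}.

Throughout, $k=\Fpbar$, $K=k(t)$, $K_d=k(t^{1/d})$, and $\en(J)$ is the
endomorphism ring over $\overline K$.  Purely inseparable extensions do
not change ranks, so we always take $d$ prime to $p$.  When $p$ is odd
we write $n=(p-1)/2$ and, as we may, take $d$ even.

\section{Jacobians with rank zero in $\hat\Z^{(p)}$-towers}\label{s:rank}

\subsection{}
Let $p$ be odd and let $f=f_0/f_1\in\Fp(x)$ have degree $g$, with $f_0$
and $f_1$ coprime polynomials.  Let $\Sigma\subset\P^1(k)$ consist of
$0$, $\infty$, and the critical points of $f$.  Put
$\Sigma_v=\Sigma\cap f^{-1}(v)$ and $\kappa_v=|\Sigma_v|$.  We call $f$
\emph{admissible} if:
\begin{enumerate}
\item its ramification indices are at most 2, it is unramified at $0$
  and $\infty$, and $f(\Sigma)\subset\P^1(\Fp)$;
\item $\kappa_0+\kappa_\infty=g$ and $f(\infty)\in\{0,\infty\}$;
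\item $\kappa_1=0$, $f(0)\in\F_p^\times$, and $\Sigma_{f(0)}=\{0\}$.
\end{enumerate}
In this case $|\Sigma|=2g$ by the Riemann--Hurwitz formula.  Write
$T=t^p$ and $F_u=f_0-uf_1$, and define curves of genus $g$ over $\Fp(t)$
by
$$C^0:\ z^2=xF_tF_T,\qquad\qquad C:\ z^2=(t-1)xF_tF_T.$$

\begin{thm}\label{thm:admissible}
If $f$ is admissible, the Jacobian $J$ of $C$ satisfies $\en(J)=\Z$ and
$\rk J(K_d)=0$ for all $d$.
\end{thm}

Theorem~\ref{thm:elliptic} is the case $f=x-1$.  We begin the proof by
describing the reduction of $C^0$.  A polynomial in $x$ of degree $<g$
is said to vanish at $\infty$ if its degree is $<g-1$.

\begin{lemma}\label{lem:reduction}
The curve $C^0$ has good reduction outside $\P^1(\Fp)$.  Let
$v\in\P^1(\Fp)$, and put $\tau=t-v$, or $\tau=1/t$ if $v=\infty$.  Over
$R=k[[\tau^{1/2}]]$ the Jacobian of $C^0$ has purely toric reduction.
Its N\'eron differentials are the forms $c_vP\,dx/z$, where $P\in R[x]$
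has degree $<g$ and its reduction vanishes on $\Sigma_v$.  Here $c_v=1$
for $v\ne\infty$ and $c_\infty=t^{n+1}$.  If $\kappa_v=0$, the stable
reduction is irreducible, with $g$ nodes of equal thickness.
\end{lemma}

\begin{proof}
If $v\notin\P^1(\Fp)$, then $0$, $\infty$, and the zeroes of $F_v$ and
$F_{v^p}$ are $2g+2$ distinct points, so the reduction is good.

Let $v\in\P^1(\Fp)$.  Inverting $f$ and $t$ changes the equation by the
square of $t^{n+1}$, so we may assume $v\neq\infty$.  Modulo $\tau$ we
get the irreducible rational curve $z^2=xF_v^2$.  Since $T-v=\tau^p$,
near a point of $f^{-1}(v)$ there is a formal coordinate $\xi$ in which
$z^2$ is a unit times
$$(\xi-\tau)(\xi-\tau^p),\qquad(\xi^2-\tau)(\xi^2-\tau^p),\qquad
\text{or}\quad\xi(\xi-\tau)(\xi-\tau^p),$$
according as the point is outside $\Sigma$, is critical, or is $0$ or
$\infty$.

The first case is a node, whose thickness does not depend on the point.
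In the second, the substitution $\xi=\tau^{1/2}\xi_1$, $z=\tau z_1$
gives a nodal rational component $z_1^2=\xi_1^2(\xi_1^2-1)$, attached at
two points.  In the third, $\xi=\tau\xi_1$, $z=\tau^{3/2}z_1$ gives the
nodal cubic $z_1^2=\xi_1^2(\xi_1-1)$, attached at one point.  We obtain
a semistable model in which each point of $f^{-1}(v)$ contributes its
multiplicity to the toric rank, for a total of $g$.

The N\'eron differentials are the regular differentials on $C^0$ that
are integral along each component.  On both kinds of new component
$d\xi/z=\tau^{-1/2}d\xi_1/z_1$, which gives the stated conditions.
\end{proof}

\subsection{}
Let $\mathfrak n$ be the conductor of $J$ over $K_d$.  All ramification
is tame.  Let $v\in\F_p^\times$ with $v\neq1$.  By the lemma, the
involution $\tau^{1/2}\mapsto-\tau^{1/2}$ acts on the cotangent space of
the torus, and hence on its character group, with $-1$ occurring
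$\kappa_v$ times.  So the conductor exponent is at most $g+\kappa_v$ at
each of the $d$ places over $v$.  Over $t=1$ it is at most $2g$.  Over
$0$ and $\infty$ it is $g$, because $d$ is even.  As
$\sum_{v\in\F_p^\times}\kappa_v=g$, we find
\begin{equation}\label{eq:conductor}
\deg\mathfrak n\le d(p+1)g+2g.
\end{equation}

\subsection{}\label{ss:forms}
Put $s=t^{1/d}$, and let $S\to\P^1_s$ be a smooth projective model of
$C$ over $K_d$.  We claim that $H^0(S,\Omega^2)$ consists of the forms
$$\sum_eP_e(x)\,t^e\,\frac{dx}z\wedge\frac{dt}t,\qquad
e\in\tfrac1d\Z,\quad0<e<n+\tfrac32,\quad\deg P_e<g,$$
where $P_e$ vanishes on $\Sigma_0$ if $e\le\frac12$, and on
$\Sigma_\infty$ if $e\ge n+1$.

Since $p$ is odd, taking traces shows that regularity may be tested
after a quadratic base change.  On a semistable model the regular
2-forms are the N\'eron differentials tensored with the regular 1-forms
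of the base, so we may apply Lemma~\ref{lem:reduction}.

Over $v\in\F_p^\times$ the form $dt$ vanishes to order $\tau^{1/2}$ on
the double cover.  This factor absorbs the conditions at $\Sigma_v$ when
$v\neq1$, and cancels the twist when $v=1$.  So over $\mathbb G_m$ the
only condition is that the coefficient of $(dx/z)\wedge(dt/t)$ be a
Laurent polynomial in $s$.  At $s=0$ the form $\sum P_et^e\,dx/z$ must
be $s$ times a N\'eron differential.  This says that $e>0$, and that
$P_e$ vanishes on $\Sigma_0$ for $e\le\frac12$.  The same argument
applies at $\infty$, where the twist replaces $c_\infty$ by
$t^{n+3/2}$.  This proves the claim, and counting gives
\begin{equation}\label{eq:pg}
p_g(S)=g\bigl(d(n+\tfrac32)-1\bigr)-\tfrac d2(\kappa_0+\kappa_\infty)
=\tfrac12d(p+1)g-g.
\end{equation}

We also have $H^1(S,\O)=0$.  Indeed, the fibration has a section, so
$H^1(S,\O)$ is the space of global sections of the dual of the Hodge
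bundle.  Such a section pairs with a regular 2-form to give a regular
1-form on $\P^1$, that is, zero.  The forms with $e=1$ span the generic
fiber of the Hodge bundle, so the section vanishes.

\begin{prop}\label{prop:cartier}
The Cartier operator is bijective on $H^0(S,\Omega^2)$.
\end{prop}

This is proved in the next section.

\subsection{Proof that the rank is zero}
We use a form of the Artin--Mazur inequality \cite{AM}.  Since
$H^1(S,\O)=0$, we have $b_1(S)=0$ and $J$ has no constant part.  The
Shioda--Tate and Grothendieck--Ogg--Shafarevich formulas then give
$$b_2(S)-\rho(S)=\deg\mathfrak n-4g-\rk J(K_d).$$
Choose a model of $S$ over a finite field $\F_q$.  Katz's congruence
formula \cite{KatzSGA} states that
$$Z(S,u)\equiv\prod_i\det\bigl(1-u\,\mathrm{Fr}_q\mid
H^i(S,\O)\bigr)^{(-1)^{i+1}}\pmod p.$$
Frobenius on $H^2(S,\O)$ is dual to the Cartier operator, so it is
bijective.  Hence $p_g$ of the eigenvalues of Frobenius on the
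$\ell$-adic $H^2$ are units at a fixed prime over $p$.  By Poincar\'e
duality, another $p_g$ are $q^2$ times units.  The eigenvalues on
divisor classes are $q$ times roots of unity, so $b_2-\rho\ge2p_g$.  By
\eqref{eq:conductor} and \eqref{eq:pg},
$$\rk J(K_d)\le\deg\mathfrak n-4g-2p_g\le0.\qed$$

\section{The Cartier operator}\label{s:cartier}

\subsection{}
Put $x=w^2$ and $\lambda(w)=f(w^2)$, and let $D$ be the polar divisor of
$\lambda$.  The map $\lambda$ has degree $2g$ and ramification indices
at most 2.  Its ramification points are the points over $\Sigma$.  We
call a function or 1-form \emph{odd} if it changes sign under
$w\mapsto-w$.  In the following lemma $T$ is an indeterminate.

\begin{lemma}\label{lem:exact}
Let $\theta_0$ and $\theta_1$ be odd 1-forms on the $w$-line with poles
bounded by $(n+1)D$.  Suppose that every coefficient of
$(\lambda-T)^n(\theta_0+T\theta_1)$ is exact.  Then there is an odd
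function $Q$ with poles bounded by $nD$ such that
$$\theta_1=-dQ,\qquad\theta_0=\lambda\,dQ+(n+1)Q\,d\lambda.$$
\end{lemma}

\begin{proof}
The conclusion says that
$(\lambda-T)^n(\theta_0+T\theta_1)=d\bigl(Q(\lambda-T)^{n+1}\bigr)$.
For $a\in k$, multiplying by $(\lambda-a)^{-p}(T-a)^{-n-1}$ turns the
statement into the same statement for $1/(\lambda-a)$ and $1/(T-a)$.  So
we may assume that $D$ is reduced.

The coefficient of $T^j$ has poles bounded by $(p+1-j)D$.  It therefore
has an odd primitive $\Psi_j$ with poles bounded by $(p-j)D$.  Write
$$\Phi=\sum_{j=0}^{n+1}\Psi_jT^j=\sum_{j=0}^{n+1}\Phi_j\,(T-\lambda)^j.$$
The $\Phi_j$ are regular away from $D$, and $\Phi_0$ has poles bounded
by $pD$.  Since $(T-\lambda)^n$ divides $d\Phi$, we have
\begin{equation}\label{eq:chain}
d\Phi_j=(j+1)\Phi_{j+1}\,d\lambda\qquad(0\le j<n).
\end{equation}
So the first $n$ derivatives of $\Phi_0$ with respect to $\lambda$ are
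regular away from $D$.

At a ramification point choose $\xi$ with $\lambda=\text{const}+\xi^2$.
For odd $i<p$, the $\frac{i+1}2$-th derivative of $\xi^i$ with respect
to $\lambda$ is a non-zero multiple of $\xi^{-1}$.  Hence no such
$\xi^i$ occurs in $\Phi_0$, which means that
$\Phi_0\in\bigoplus_{i<p}k[[\xi^p]]\lambda^i$.

It follows that in the unique expression
$\Phi_0=\sum_{i=0}^{p-1}u_i^p\lambda^i$, the functions $u_i$ are regular
away from $D$.  At a point of $D$ the terms have distinct orders modulo
$p$, so $u_i$ is regular there too when $i\ge1$.  The $u_i$ are odd, so
$u_i=0$ for $i\ge1$, and $\Phi_0=u_0^p$.

By \eqref{eq:chain}, $\Phi_1=\dots=\Phi_n=0$.  Thus
$d\Phi=d\bigl(\Psi_{n+1}(T-\lambda)^{n+1}\bigr)$, and we take
$Q=\pm\Psi_{n+1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cartier}}
It suffices to prove injectivity.  The kernel is stable under $\mu_d$,
so consider a form in the kernel whose exponents $e$ are all congruent
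modulo 1 to some $\alpha\in(0,1]$.  Its coefficient is
$t^\alpha P(x,t)$ with $P$ a polynomial.  By Subsection~\ref{ss:forms}
there are two cases.
\begin{itemize}
\item The \emph{long} case, $\alpha<\frac12$.  Here $\deg_tP\le n+1$,
  the coefficient of $t^0$ vanishes on $\Sigma_0$, and that of $t^{n+1}$
  vanishes on $\Sigma_\infty$.
\item The \emph{short} case, $\alpha\ge\frac12$.  Here $\deg_tP\le n$.
\end{itemize}
Choose the integer $c\in[-n,n]$ congruent to $\alpha$ modulo $p$.  Then
$t^{\alpha-c}$ is a $p$-th power in $K_d$.  Write
$$t^c(t-1)^nP=\sum_{j=c}^{c+p}m_j(x)\,t^j.$$
In the long case $m_c$ vanishes on $\Sigma_0$ and $m_{c+p}$ on
$\Sigma_\infty$.  In the short case $m_{c+p}=0$.

Since $1/z=z^{p-1}/z^p$, our form is in the kernel exactly when
$(\sum m_jt^j)(xF_tF_T)^n$ contains no monomial $x^it^j$ with
$i\equiv-1$ and $j\equiv0\pmod p$.  For $m\in k[x]$ of degree $<g$, put
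$$\epsilon(m)=\frac{m(w^2)\,dw}{f_1(w^2)}.$$
This form is odd and its divisor is $\ge-D$.  The inequality is strict
above any point at which $m$ vanishes, including $\infty$.

Expand $F_t^n$, keep the powers of $t$ with exponent divisible by $p$,
and use $x^ndx=2w^pdw$.  We find that
$(\lambda-T)^n(\theta_0+T\theta_1)$ has exact coefficients, where
$$\theta_b=\sum_{\substack{0\le a\le n\\a+j=bp}}(-1)^a\binom na
\lambda^{n-a}\epsilon(m_j)\qquad(b=0,1).$$
No other values of $b$ occur, because $-p<a+j<2p$.

\subsection{}
We claim that $\theta_0=\theta_1=0$.  First note that the function $Q$
of Lemma~\ref{lem:exact} is odd and has poles of order at most $2n<p$.
So $dQ=0$ implies $Q=0$.

If $c\ge1$, then $\theta_0$ is an empty sum.  Apply the lemma to the
pair $(\theta_1,0)$.  It gives $dQ=0$, and so $\theta_1=0$.

Suppose $c\le0$, and put $i=n+c\in[0,n]$.  The lowest power of $\lambda$
in $\theta_0$ occurs in the term $\lambda^i\epsilon(m_c)$.  The highest
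power in $\theta_1$ occurs in the term $\lambda^i\epsilon(m_{c+p})$.
Let $Q$ be given by the lemma for $(\theta_0,\theta_1)$.

Consider a zero of $\lambda$ of order $e\in\{1,2\}$.  There
$\ord\theta_0\ge ie$, and in the long case $\ord\theta_0\ge ie+e-1$.  If
$\ord Q<ie$, then $\ord Q+(n+1)e$ is not divisible by $p$, and so
$\ord\theta_0=\ord Q+e-1$.  Therefore $Q/\lambda^i$ is regular at this
point in the long case, and has a pole of order at most $e-1$ in the
short case.

Next consider a pole of $\lambda$ of order $e$.  There $dQ=-\theta_1$
has a pole of order at most $ie+1$ in the long case, and at most $ie$ in
the short case.  Since the poles of $Q$ have order less than $p$, the
function $Q/\lambda^i$ is regular at this point in the long case.  In
the short case it vanishes there if $i\ge1$.  (In the short case with
$i=0$ we have $\theta_1=0$, and so $Q=0$.)

In the long case, then, $Q/\lambda^i$ is an odd function without poles,
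so $Q=0$.  In the short case, let $r_0$ and $r_\infty$ be the numbers of
ramification points of $\lambda$ over $0$ and $\infty$.  Then
$Q/\lambda^i$ has at most $r_0$ poles and at least $2g-r_\infty$ zeroes.
The set $\Sigma_0\cup\Sigma_\infty$ has $g$ points, and one of them,
$x=\infty$, has a single preimage.  So $r_0+r_\infty<2g$, and again
$Q=0$.  This proves the claim.

\subsection{}
The elements $1,x,\dots,x^{g-1}$ are linearly independent over $k(f)$.
So the claim gives $m_j=0$ whenever $j$ is congruent modulo $p$ to an
integer in $[-n,0]$.  The remaining exponents lie in $n$ residue
classes.

Since $(t-1)^n$ divides $\sum m_jt^j$, we have $\sum_jj^am_j=0$ for
$0\le a<n$.  By the Vandermonde determinant, the $m_j$ in each residue
class sum to zero.  Thus $m_j=0$ for $c<j<c+p$, and $m_c=-m_{c+p}$.  In
the short case this last polynomial is zero.  In the long case it has
degree $<g$ and vanishes at the $g$ points of
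$\Sigma_0\cup\Sigma_\infty$, so it is zero as well.  Hence $P=0$.\qed

\section{Endomorphisms}\label{s:end}

\subsection{}
We complete the proof of Theorem~\ref{thm:admissible} by showing that
the Jacobian of $C^0$ has endomorphism ring $\Z$.  For $g=1$ this
follows from the toric reduction, so assume $g\ge2$.

Let $\pm w_1,\dots,\pm w_g$ be the roots of $\lambda=t$, and put
$x_i=w_i^2$.  Let $K'/K$ be a finite Galois extension which contains the
$w_i$ and the $\sqrt{t-v}$ for $v\in\Fp$, and over which all
endomorphisms are defined.  Put
$$\gamma=\frac{wF_t}z,\qquad\eta_i=d\log\frac{w-w_i}{w+w_i},\qquad
\omega_i=\gamma\eta_i=\frac{w_iF_t}{x-x_i}\,\frac{dx}z.$$
Note that $\gamma^2=(\lambda-t)/(\lambda-T)$.

At each place of $K'$ the $\omega_i$ form a basis of the N\'eron
differentials, up to a common factor.  This is clear at the places of
good reduction.  Consider a place over $v\in\P^1(\Fp)$.  Inverting $f$
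and $t$, or $x$, changes the $\omega_i$ only by a common factor, so we
may assume that $v\ne\infty$ and $v\ne f(\infty)$.  The values of the
polynomials $w_iF_t/(x-x_i)$ on $\Sigma_v$ are then divisible by
$\tau^{1/2}$.  Their determinant is a unit times
$\prod w_i\prod_{i<j}(x_i-x_j)$, which has the valuation of
$\tau^{\kappa_v/2}$.  So they span the lattice of
Lemma~\ref{lem:reduction}.

Consequently, the matrix $\phi$ of an endomorphism in the basis
$\omega_i$ has entries without poles.  That is, $\phi\in M_g(k)$.

\subsection{}
Let $\mathcal C$ be the Cartier operator of $C^0$ over $\overline K$.
We have $\mathcal C\omega_i=\gamma\,\mathcal C(\gamma^{1-p}\eta_i)$.
The form $\gamma^{1-p}\eta_i$ is an odd form on the $w$-line, with poles
only at the $\pm w_j$ and of order at most $n+1\le p$.  Its image under
$\mathcal C$ thus has only simple poles, and
$$\mathcal C\omega_i=\sum_jH_{ij}^{1/p}\omega_j,\qquad
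H_{ij}=\res_{w_j}\Bigl(1+\frac{t-T}{\lambda-t}\Bigr)^n\eta_i.$$
Endomorphisms commute with $\mathcal C$, so $\phi H=H\phi^{(p)}$, where
$\phi^{(p)}$ is the matrix of $p$-th powers of the entries of $\phi$.

Fix a place over $v=f(0)$, normalized so that $\tau$ has valuation 1.
As $\Sigma_v=\{0\}$, we may number the roots so that $w_1$ has valuation
$\frac12$, while the other $\pm w_j$ are units with distinct reductions.
Let $j\neq1$.  Expanding the $n$-th power shows that $H_{jj}$ is a unit
and that $H_{1j}$ has valuation $\frac32$.

To estimate $H_{j1}$, use the coordinate $\xi$ with
$\lambda-v=\tau\xi^2$.  We find that $\tau^{-1/2}H_{j1}$ is integral,
and that its reduction is a non-zero multiple of the residue at $\xi=1$
of
$$\frac{\xi^{p-1}\,d\xi}{(\xi^2-1)^n}
=\frac{\xi^{p-1}(\xi^2-1)^{n+1}\,d\xi}{(\xi^2-1)^p}.$$
The Cartier operator sends this form to $\pm d\xi/(\xi^2-1)$, so the
residue is not zero.  Hence $H_{j1}$ has valuation $\frac12$.  In
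particular, $H_{1j}$ and $H_{j1}$ are linearly independent over $k$.

\subsection{}
Inertia at this place changes the sign of $w_1$ alone, and the Galois
group permutes the $x_i$ transitively.  So every change of signs of the
$w_i$ is induced by the Galois group.  Such a change conjugates $H$ by a
diagonal matrix of signs, and it fixes $\phi$.

Decompose $H$ under this group of signs, and write $E_{ij}$ for the
matrix units.  We see that $\phi h=h\phi^{(p)}$ holds when $h$ is the
diagonal part of $H$, and when $h=H_{1j}E_{1j}+H_{j1}E_{j1}$.  By linear
independence it holds for $h=E_{1j}$ and $h=E_{j1}$.  These last
equations show that $\phi$ is diagonal, with $\phi_{11}=\phi_{jj}^p$.
The diagonal part of $H$ gives $\phi_{jj}=\phi_{jj}^p$.  Thus $\phi$ is
a scalar in $\Fp$.

Finally, at a place over $t=1$, uniformize the Jacobian of $C^0$ as
$\mathbb T/\Lambda$ with $\mathbb T$ a split torus.  Its endomorphisms
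are the endomorphisms of $\mathbb T$ that preserve $\Lambda$
\cite{Gerritzen}.  We have just shown that each of them acts as a scalar
on the cotangent space.  It is therefore of the form $a+p\psi$, with
$a\in\Z$ and $\psi\in\en(\mathbb T)$.

Since $\kappa_1=0$, the last assertion of Lemma~\ref{lem:reduction}
shows that the valuation pairing between $\Lambda$ and the characters of
$\mathbb T$ is a multiple of a perfect pairing.  So $\psi^p(\Lambda)$,
the image of $\Lambda$ under $p\psi$, consists of $p$-th powers of
elements of $\Lambda$.  As $\mathbb T$ has no points of order $p$, it
follows that $\psi(\Lambda)\subset\Lambda$.  Hence
$\en(J)=\Z+p\en(J)$, and so $\en(J)=\Z$.\qed

\section{Admissible functions from isogenies}\label{s:exist}

\begin{prop}\label{prop:exist}
There is an absolute constant $p_0$ such that if $2g<p-1$, and condition
\textup{(a)} or \textup{(c)} of Theorem~\ref{thm:main} holds, then there
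is an admissible function of degree $g$.
\end{prop}

We first produce isogenies of prime degree, and then compose the maps
they induce on $\P^1$.

\begin{lemma}\label{lem:isogeny}
Let $N$ be an odd prime.  Suppose that $p\ge(2\sqrt N+1)^2$, or that $p$
is sufficiently large and $N<p/2$.  Then there is an isogeny of degree
$N$ over $\Fp$ between elliptic curves whose 2-torsion points are all
rational.
\end{lemma}

\begin{proof}
Let $\delta\in\{0,1\}$ be congruent to $(p+1)/2$ modulo 2.  Call an
integer $y$ \emph{allowed} if $y\equiv\delta\pmod2$ and $y^2<p$.  By
Deuring's theorem \cite{Waterhouse}, for each allowed $y$ there is an
elliptic curve over $\Fp$ with trace $2y$.  Its order is divisible by 4,
so after a 2-isogeny we may assume that its 2-torsion is rational.  If
$y^2-p$ is a square modulo $N$ (possibly zero), then Frobenius has an
eigenline in the $N$-torsion, and we are done.

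To find such a $y$ we use a familiar identity.  If
\begin{equation}\label{eq:ternary}
M=y_1y_2+y_2y_3+y_3y_1,
\end{equation}
then $y_1^2+M=(y_1+y_2)(y_1+y_3)$, and similarly for $y_2$ and $y_3$.
So $\prod(y_i^2+M)$ is a square, and one of its three factors is a
square modulo $N$.  It therefore suffices to solve \eqref{eq:ternary} in
allowed integers for some $M\equiv-p\pmod N$.

Let $Y>\sqrt p-2$ be the largest allowed integer.  Choose $M$ with
$M\equiv-p\pmod N$, $M\equiv-\delta\pmod4$, and
$-Y^2\le M\le4N-4-Y^2$.  Take $(y_1,y_2)=(1+u,1-u)$, where $0\le u<Y$
and $u\not\equiv\delta\pmod2$.  As $y_3$ varies, we obtain every integer
congruent to $-\delta$ modulo 4 within $2Y$ of $1-u^2$.  These intervals
cover $[-Y^2,2Y]$, so we are done if $M\le2Y$.  This is always so under
the first hypothesis, which gives $4N<(Y+1)^2$.

Under the second hypothesis we may assume $0<M<p+4\sqrt p$.  A binary
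quadratic form $[a,b,c]$ of discriminant $-M$ gives the solution
$(b,\,2a-b,\,2c-b)$ of \eqref{eq:ternary}, and its entries are congruent
to $\delta$ modulo 2.  As $M\to\infty$, the CM points of discriminant
$-M$ become equidistributed on the modular curve.  This is Duke's
theorem \cite{Duke}, extended to non-fundamental discriminants in
\cite{CU}.  So for large $M$ there is a form whose CM point is close to
$e^{2\pi i/3}$.  Then each $y_i^2$ is close to $M/3$, and in particular
is at most $M/2$.  For each of the finitely many other $M$, fix any one
form.  In all cases the $y_i$ are allowed once $p$ is large enough.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}
Call $L\in\Fp(x)$ \emph{special} if it is $x$ times a constant times a
square, its ramification indices are at most 2, and its critical values
lie in $\P^1(\Fp)$.  Then $L$ has order $\pm1$ at $0$ and $\infty$, and
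its other zeroes and poles are double.  So exactly $\deg L-1$ of its
critical points lie over $\{0,\infty\}$.  The set $\crit(L)$ of its
critical values in $\F_p^\times$ thus has at most $\deg L-1$ elements.

It suffices to find a special $L$ of degree $g$ such that
\begin{equation}\label{eq:marked}
L(1)\notin\crit(L)\cup\{0,\infty\}.
\end{equation}
Indeed, since $g<p-1$ there is a $\beta\in\F_p^\times$ outside
$\crit(L)\cup\{L(1)\}$, and then $f(x)=L(x+1)/\beta$ is admissible.

Our building blocks are as follows.  In degree $N=2$ we take
$x/(x+1)^2$.  For an isogeny of odd degree $N$ as in
Lemma~\ref{lem:isogeny}, we take the induced map on $x$-coordinates,
normalized so that $(0,0)$ is a 2-torsion point mapping to $(0,0)$.  Its
critical values are the four $x$-coordinates of 2-torsion points.  Over
each of them lie one simple point and $(N-1)/2$ double points.  So each
block $L_2$ is special, $|\crit(L_2)|\le2$, and at most $2N$ points of
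$k^\times$ map into $\crit(L_2)\cup\{0,\infty\}$.

Suppose that $L_1$ is special and satisfies \eqref{eq:marked}, and put
$v_0=L_1(1)$.  For $c\in\F_p^\times$, the function $L_2(cL_1)$ is
special and satisfies \eqref{eq:marked} provided that:
\begin{itemize}
\item $L_2(cv_0)\notin\crit(L_2)\cup\{0,\infty\}$;
\item $cv$ is not a critical point of $L_2$, for each $v\in\crit(L_1)$;
\item $L_2(cv)\neq L_2(cv_0)$, for each $v\in\crit(L_1)$.
\end{itemize}
For fixed $v$, the equation $L_2(cv)=L_2(cv_0)$ in $c$ has degree at
most $2N$ and has roots at $0$ and $\infty$.  It is non-trivial because
$L_2$ has order $\pm1$ at $0$.  In all, then, at most
$$2N+(4N-4)\,|\crit(L_1)|$$
values of $c$ are excluded.  Since $2g<p-1$, we can proceed whenever
this number is at most $2g$.

Start from $L_1=x$.  Use the odd prime factors of $g$ in non-increasing
order, and then the factors 2.  If the $j$-th step has odd degree $N$,
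then $|\crit(L_1)|\le2(j-1)$ and $g\ge N^j$, and we need
$N+4(j-1)(N-1)\le g$.  This follows from $g\ge N^j$ unless $N=3$ and
$j=2$.  In that case it says $g\ge11$, which fails only for $g=9$.  For
$g=9$ we use instead the single block given by multiplication by 3.  In
a step of degree 2, at most $4\deg L_1\le2g$ values are excluded.  This
completes the construction.\qed

\section{Jacobians of large dimension with bounded ranks}\label{s:large}

\subsection{}
Let $p$ be odd, and let $h\in k[x]$ be square-free of degree $2m\ge2$,
with $h(0)h'(0)\neq0$.  We say that $h$ is \emph{ordinary} if
$x^cPh^n\,dx$ is not exact for any integer $0\le c\le n$ and any
non-zero polynomial $P$ of degree $<m$.  Here are two examples.

First, $h=(x-1)^{p-1}+1$ is ordinary, with $m=n$.  Put $w=x-1$ and write
$x^cP=\sum a_iw^i$, a polynomial of degree at most $p-2$.  For
$1\le j\le n$, the coefficient of $w^{pj-1}$ in $x^cPh^n$ is
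$\binom nja_{j-1}$.  So exactness forces $w^n$ to divide $P$, and then
$P=0$.

Second, $h=x^2+ux+u$ is ordinary for some $u\in\F_{p^2}$.  We need
$u\neq0,4$, and we need the coefficient of $x^{p-1-c}$ in $h^n$ to be
non-zero for $0\le c\le n$.  This coefficient is
$$\sum_{0\le j\le c/2}\frac{n!}{j!\,(c-2j)!\,(n-c+j)!}\,u^{c-j},$$
which has at most $c/2$ non-zero roots.  So at most $2+n(n+1)/4<p^2$
values of $u$ are excluded.

\begin{thm}\label{thm:large}
Let $r\ge1$ be prime to $p$, and let $C$ be one of the curves
\begin{align*}
z^2&=(x^r-t)h(x)&&\text{with $p$ odd and $h$ ordinary},\\
z^2+z&=tx^r+1/(x+1)&&\text{with $p=2$}.
\end{align*}
Then the Jacobian $J$ of $C$ has $\en(J)=\Z$, and $\rk J(K_d)$ is
bounded independently of $d$.
\end{thm}

The proof takes up the next three subsections.

\subsection{}
Define curves $Z_d$ and $D_d$ over $k$ by
\begin{align*}
Z_d&:y_1^2=h(u^d),&D_d&:y_2^2=1-v^d&&(p\text{ odd}),\\
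Z_d&:y_1^2+y_1=1/(u^d+1),&D_d&:y_2^2+y_2=v^d&&(p=2).
\end{align*}
We show that $Z_d$ is ordinary, and that the largest ordinary abelian
subvariety $B_d$ of the Jacobian of $D_d$ has bounded dimension.

For $p=2$, the Deuring--Shafarevich formula \cite{Subrao} says that a
curve $y^2+y=R$, where $R$ has $b$ poles, all of odd order, has 2-rank
$b-1$.  So $Z_d$ is ordinary and $B_d=0$.

Let $p$ be odd and put $x=u^d$.  The eigenforms for $\mu_d$ in
$H^0(Z_d,\Omega^1)$ are the forms $x^{\alpha-1}P(x)\,dx/y_1$ with
$\alpha\in(0,1]\cap\frac1d\Z$.  Here $\deg P<m$, and $\deg P<m-1$ if
$\alpha=1$.  Such a form is exact if and only if $x^cPh^n\,dx$ is, where
$c\in[0,p-1]$ is congruent to $\alpha-1$.  So there are no non-zero
exact eigenforms with $c\le n$.  This includes the trivial character,
for which $c=0$.

The exact regular forms make up the intersection of the Hodge and
conjugate filtrations of $H^1_{dR}(Z_d)$.  These are Lagrangian
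subspaces, and each has dimension $m$ in every non-trivial eigenspace,
which has dimension $2m$.  Hence their intersection has the same
dimension for a character and for its inverse.  Inverting the character
replaces $c$ by $p-1-c$.  So there are no non-zero exact regular forms,
and $Z_d$ is ordinary.

For $e\mid d$, consider the part of the Jacobian of $D_d$ on which
$\mu_d$ acts through characters of order $e$.  Each character occurs at
most once in $H^1(D_d)$, and $B_d$ is stable under $\mu_d$, so $B_d$ is
a sum of such parts.  The differentials of the part of order $e$ are
spanned by the $v^{jd/e-1}dv/y_2$ with $0<j<e/2$ and $(j,e)=1$.  If this
part is ordinary, the Cartier operator shows that this set of $j$ is
stable under multiplication by $p$ modulo $e$.  But for large $e$ there
is a $j$ prime to $e$ with $e/2p<j<e/p$, because the number of such $j$
is $\varphi(e)/2p+O(2^{\omega(e)})$.  Thus $\dim B_d$ is bounded in
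terms of $p$.

\subsection{}
Put $t=s^d$, and let $U$ be the smooth affine surface given by the
equation of $C$ with $s$ and $x$ inverted, and also $z$ (for $p$ odd) or
$x+1$ (for $p=2$).  Its generic fiber is $C_{K_d}$ with a bounded number
of points removed.  Hence
$$\rk J(K_d)\le\rk\pic(U)+O(1).$$

There are dense open subsets $Z_d^0\subset Z_d$ and $D_d^0\subset D_d$
and a finite surjection $Z_d^0\times D_d^0\to U$, given by
\begin{align*}
(x,s,z)&=(u^d,\ u^rv,\ u^{dr/2}y_1y_2)&&(p\text{ odd}),\\
(x,s,z)&=(u^d,\ u^{-r}v,\ y_1+y_2)&&(p=2).
\end{align*}
It is invariant under an action of $\mu_d$ which multiplies $u$ by
$\zeta$ and $v$ by $\zeta^{\mp r}$.  So $\pic(U)\otimes\Q$ injects into
the invariants of
$$\pic(Z_d^0\times D_d^0)\otimes\Q=\Hom(J_{Z_d},J_{D_d})\otimes\Q.$$
Since $Z_d$ is ordinary, these homomorphisms land in $B_d$.  For $p=2$
they therefore vanish.  For $p$ odd, each character of $\mu_d$ occurs at
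most $2m$ times in $H^1(Z_d)$, so the invariants have dimension at most
$4m\dim B_d$.  This bounds the rank.

\subsection{}
It remains to compute $\en(J)$.  Let
$V=H^1(C_{\overline K},\overline{\Q}_\ell)$, viewed as a representation
of the Galois group of $K$.

Suppose $p$ is odd, and let $\rho$ be the quadratic Kummer character.
Let $W$ be the direct image of $\mathcal L_{\rho(h)}$ under
$x\mapsto x^r$.  It is irreducible, because $h(0)h'(0)\ne0$ implies that
$h(\zeta x)$ is proportional to $h(x)$ only for $\zeta=1$.  It is tame
and has at least two singular points in $\mathbb A^1$, and $V$ is its
middle convolution with $\mathcal L_\rho$.  By
\cite[\S\S2.9, 3.3]{KatzRLS}, $V$ is tame and irreducible, and for the
inertia group $I$ at $0$ we have $V/V^I\cong(W/W^I)\otimes\rho$.  Now
$I$ acts on $W$ by the regular representation of $\mu_r$.  So in the
semisimplification of $V|_I$ the trivial character occurs $2m\ge2$
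times, and every other character occurs at most once.  Hence
$V\otimes\chi\not\cong V$ for every non-trivial Kummer character $\chi$.

The curve $C$ has semistable reduction on $\mathbb G_m$.  So the finite
Galois action on $\en(J)$ is unramified there, and tame at $0$ and
$\infty$.  It is thus a sum of Kummer characters.  Each of them gives a
non-zero map $V\otimes\chi\to V$, so each is trivial.  By Schur's lemma,
$\en(J)=\Z$.

Suppose $p=2$.  Then $V$ is the Fourier transform of the direct image of
$\mathcal L_{\psi(1/(x+1))}$ under $x\mapsto x^r$.  That direct image is
irreducible and is ramified at $1$, so $V$ is irreducible
\cite[Ch.~8]{KatzGKM}.  Since $J$ has 2-rank one, exactly one simple
abelian subvariety of $J_{\overline K}$ has positive 2-rank.  It is
Galois stable, so it equals $J$.  The division algebra $\en(J)\otimes\Q$
then embeds in $\Q_2$ through its action on the 2-adic Tate module,
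which has rank one.  So Galois acts trivially on it, and Schur's lemma
gives $\en(J)=\Z$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
If $p=2$, apply Theorem~\ref{thm:large} with $r=2g-1$.

Let $p$ be odd.  The first curve of Theorem~\ref{thm:large} has genus
$m+\lfloor(r-1)/2\rfloor$.  One of any two consecutive integers is prime
to $p$, so every genus $g\ge m$ occurs.  Taking $h=(x-1)^{p-1}+1$
settles case (b), and taking $h=x^2+ux+u$ gives the assertion over
$\F_{p^2}(t)$.  If $g<(p-1)/2$ and (a) or (c) holds, apply
Proposition~\ref{prop:exist} and Theorem~\ref{thm:admissible}.\qed

\subsection{}\label{ss:last}
A pair not covered over $\Fp(t)$ has $p\le p_0$ and $2g+1<p$, and $g$
has an odd prime factor $N$ with $p<(2\sqrt N+1)^2$.  These inequalities
force $g=N$ or $g=2N$.

For a given $p$, all such pairs are settled as soon as one finds a
single $u\in\Fp$ for which $x^2+ux+u$ is ordinary.  This is a short
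computation.  For example, no curve over $\F_{17}$ with rational
2-torsion has a rational 7-isogeny, so Section~\ref{s:exist} says
nothing about $(p,g)=(17,7)$.  But the coefficients
$1,8,36,112,266,504,784,1016,1107$ of $(x^2+x+1)^8$ are prime to 17, so
the conjecture holds for $p=17$ in every dimension.  It seems likely
that a suitable $u\in\Fp$ exists for every odd $p$, which would remove
the last exceptions, but we have not proved this.

\end{document}
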